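\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\mrk}{\mathsf{minrk}_{\F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{titlepage}
\title{\bf A Short Proof for the Minrank of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
The \emph{minrank} of a directed graph over a field $\F$ is the least rank of a matrix whose diagonal
entries are nonzero and whose other nonzero entries all lie on arcs of the graph. It equals the optimal length
of a linear index code. Golovnev, Regev, and Weinstein (2016) proved that the random graph $\cG_{n,p}$ has minrank
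$\Omega(n\log(1/p)/\log(n|\F|/p))$ with high probability. For constant $p$ and fields of polynomial size,
this gives the correct order $n/\log n$.

We give a short proof of their bound for all $p$ and all finite fields. It rests on one extremal choice:
from a matrix representing the graph, take the principal submatrix that maximizes its size minus a fixed multiple of
its rank. The induction, the inequality between sparsity and rank, and the martingale argument of the original
proof are no longer needed, and the union bound becomes a single geometric series.

The proof also gives a smaller failure probability, with an exponent of optimal order. For every positive integer $k$
up to the threshold above, the minrank is at most $k$ with probability $p^{\Theta(n^2/k)}$.
\end{abstract}
\end{titlepage}

\section{Introduction}

In the \emph{index coding} problem~\cite{BK98,BBJK06}, a server holds $x\in\F^n$ and broadcasts one message to
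$n$ clients. Client $i$ wants $x_i$, and already knows $x_j$ for every arc $(i,j)$ of a directed graph $G$.
The aim is to make the message as short as possible. For example, the clients in a clique of $G$ are all served by
one symbol, the sum of the symbols they want. The problem comes from communication over broadcast channels, and it is
also tied to Valiant's program for circuit lower bounds~\cite{Val92,Rii07,GRW16}.

Bar-Yossef, Birk, Jayram, and Kol~\cite{BBJK06} showed that the length of the best \emph{linear} index code is the
\emph{minrank} $\mrk(G)$, a parameter that Haemers~\cite{Hae79} had introduced to bound the Shannon capacity
(see Definition~\ref{def_mrk}). Lubetzky and Stav~\cite{LS07} asked about index coding for typical graphs.
For linear codes, their question reads:
\begin{quote}
\emph{How large is the minrank of the random directed graph $\cG_{n,p}$?}
\end{quote}
For constant $p$, the first lower bounds were of order $\sqrt n$~\cite{LS07,HL12}. Golovnev, Regev, and
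Weinstein~\cite{GRW16} then showed that covering by cliques is optimal up to a constant factor.

\begin{theorem}[Main theorem of~\cite{GRW16}, informal]\label{thm_informal}
Fix $0<p<1$, and let $\F$ be a field with at most $n^{O(1)}$ elements. Then, with high probability,
\[
\mrk(\cG_{n,p})=\Theta\left(\frac{n}{\log n}\right) \; .
\]
\end{theorem}

Their formal result covers every $p$ and every finite field, of size $q$ say. It states that
\begin{equation}\label{eq_grw}
\Pr\left[\,\mrk(\cG_{n,p})\ge\Omega(k_0)\,\right]\ge 1-e^{-\Omega(k_0^2/n)} \; ,
\qquad\text{where}\quad k_0=\frac{n\log(1/p)}{10\log(nq/p)} \; .
\end{equation}
We give a simpler proof of~\eqref{eq_grw}, using only elementary linear algebra and a union bound.
The precise statement is Theorem~\ref{thm_main}. It lowers the failure probability to $(p/(nq))^{n/2}$, which in
the setting of Theorem~\ref{thm_informal} is $e^{-\Omega(n\log n)}$ in place of $e^{-\Omega(n/\log^2 n)}$.
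Section~\ref{sec_tight} proves the matching upper bound, and Section~\ref{sec_fields} treats arbitrary fields.

\subsection{Connections to earlier work}

\paragraph{The original proof.}
The argument of~\cite{GRW16} has five steps.
\begin{enumerate}
\item Matrices with a sparse row basis and a sparse column basis are counted.
\item An induction shows that every matrix has a principal submatrix with sparse bases and no larger ratio of rank
to size. There is no control on the size of this submatrix.
\item A separate lemma shows that an $m\times m$ matrix of rank $r$ with nonzero diagonal has at least
$m^2/(4r)$ nonzero entries. This pays for the location of the submatrix and for its diagonal.
\item A union bound over the size, rank, and sparsity of the submatrix gives an inverse polynomial failure probability.
\item Azuma's inequality for the vertex exposure martingale amplifies this to~\eqref{eq_grw}.
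\end{enumerate}
We take from~\cite{GRW16} the plan of finding a submatrix with sparse bases and encoding it by those bases, as well as the
greedy way of selecting a basis. What is new is the choice of the submatrix, and the observation that a sparse basis
already pays for the location and the diagonal. With these, Step~2 needs no induction or case analysis,
Steps~3 and~5 disappear, and Step~4 is a sum over one parameter.

\paragraph{Later proofs.}
Alon, Balla, Gishboliner, Mond, and Mousset~\cite{ABGMM20} extended the bound to all fields. They count
zero-patterns in Step~1 and keep the other steps. Haviv~\cite{Hav18} combined Steps~1--3 with the Lov\'asz Local
Lemma to study graphs with forbidden subgraphs. We know of no earlier proof of~\eqref{eq_grw} that avoids Step~3 or
Step~5. Recently, Chen and Zhang~\cite{CZ26} proved an $\Omega(n/\log n)$ bound, with failure probability
$e^{-\Omega(n\log n)}$, for a related parameter, the inertia bound. Their method is analytic and concerns
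Hermitian matrices.

\paragraph{Matroids and codes.}
Maximizing size minus a multiple of rank is a classical device in matroid theory. It appears in matroid
partitioning~\cite{Edm65} and in the theory of principal partitions~\cite{Fuj09}. The removal of dense subcodes in the
code sparsification theorem of Khanna, Putterman, and Sudan~\cite{KPS24} is in the same spirit. We apply the device
to the rank of principal submatrices, so that one choice serves both rows and columns. No result from these works is needed.

\subsection{Proof overview of Theorem~\ref{thm_informal}}

Take $\F=\F_2$ and $p=1/2$. A fixed matrix with $s$ nonzero entries off the diagonal has all of them on arcs of
$\cG_{n,p}$ with probability $2^{-s}$. If it has a row basis and a column basis with at most $b$ nonzero entries each,
then it can be described in $O(b\log n)$ bits. A union bound therefore rules out the matrices with $b\le s/t$, where $t$ is a large
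multiple of $\log n$.

A matrix of rank at most $n/(2t)$ need not have such bases, because a few dense rows may carry much of the rank.
To remove this obstacle, let each index earn $1$, let each unit of rank cost $t$, and keep the most profitable
principal submatrix. The whole matrix makes a profit of at least $n/2$, so at least $n/2$ indices are kept.
Moreover, deleting any $h$ of the kept indices lowers the rank by at most $h/t$, or else the deletion would increase the profit.
So a basis that prefers sparse rows uses at most a $1/t$ fraction of the $h$ densest rows, for every $h$.
Such a basis contains at most a $1/t$ fraction of the nonzero entries, as required.

Finally, a row basis has a nonzero entry in every nonzero column. Hence $b$ is at least the number of kept indices.
This makes the diagonal negligible, and it makes the union bound start at $b\ge n/2$, where the terms are already
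exponentially small.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. The random directed graph $\cG_{n,p}$ has vertex set $[n]$, and contains each arc
$(i,j)$ with $i\ne j$ independently with probability $p$. We assume $0<p<1$, since the endpoints are trivial.
Until Section~\ref{sec_fields}, $\F$ is a finite field with $q$ elements.

The \emph{weight} $s(A)$ of a matrix or vector $A$ is its number of nonzero entries, and $\rk(A)$ is its rank.
For $A\in\F^{n\times n}$ and $I,J\subseteq[n]$, let $A[I,J]$ be the submatrix with rows $I$ and columns $J$.
For $S\subseteq[n]$, let $A_S$ be the $n\times n$ matrix that agrees with $A$ on $S\times S$ and is zero elsewhere.
Thus $A_S$ is a principal submatrix of $A$, left in its original position.

A \emph{row basis} of $A$ is a set $I\subseteq[n]$ indexing rows that form a basis of the row space. Its weight is
$s(A[I,[n]])$. Column bases are defined in the same way. For an integer $b\ge0$, let $\cM_b$ be the set of matrices in
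$\F^{n\times n}$ that have a row basis and a column basis, each of weight at most $b$.

\begin{definition}[Minrank~\cite{Hae79,BBJK06}]\label{def_mrk}
A matrix $M\in\F^{n\times n}$ \emph{represents} a directed graph $G$ on $[n]$ if its diagonal entries are all nonzero,
and $(i,j)$ is an arc of $G$ whenever $i\ne j$ and $M_{i,j}\ne0$. The \emph{minrank} $\mrk(G)$ is the least rank
of a matrix that represents $G$.\footnote{Our lower bounds also hold for the undirected random graph, with $\sqrt p$ in place
of $p$. Indeed, that graph arises from $\cG_{n,\sqrt p}$ by deleting each arc whose reverse is absent, and deleting arcs
cannot decrease the minrank.}
\end{definition}

\section{The Minrank of a Random Graph}

We begin by counting the matrices with sparse bases.

\begin{lemma}[Sparse bases encode the matrix and cover its diagonal]\label{lem_count}
We have $|\cM_b|\le(n^2q)^{2b}$, and every $A\in\cM_b$ has at most $b$ nonzero diagonal entries.
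\end{lemma}

\begin{proof}
Let $I$ and $J$ be row and column bases of $A$ of weight at most $b$, and put $R=A[I,[n]]$ and $C=A[[n],J]$.
Then $A=XR$ for some matrix $X$. Restricting to the columns in $J$ gives $C=X\cdot A[I,J]$. Since $C$ has rank
$|J|=|I|$, the square matrix $A[I,J]$ is invertible, and
\begin{equation}\label{eq_cross}
A=C\cdot A[I,J]^{-1}\cdot R \; .
\end{equation}
(If $A=0$, then $I$ and $J$ are empty and the product is read as zero.)

List the triples $(i,j,A_{i,j})$ with $A_{i,j}\ne0$ and $i\in I$, and separately those with $A_{i,j}\ne0$ and $j\in J$.
Basis vectors are nonzero, so the two lists determine $I$ and $J$, and then $A$ by~\eqref{eq_cross}.
Padding with blanks to length $b$ shows that there are at most $(n^2(q-1)+1)^b\le(n^2q)^b$ possibilities for each list.

Finally, if $A_{j,j}\ne0$, then column $j$ of $R$ is nonzero, because $A=XR$. There are at most $b$ such columns.
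\end{proof}

The next lemma contains the extremal choice.

\begin{lemma}[A large principal submatrix with sparse bases]\label{lem_sub}
Let $t>0$, and let $M\in\F^{n\times n}$ have rank at most $n/(2t)$. There is a set $S\subseteq[n]$ with $|S|\ge n/2$
such that $M_S$ has a row basis and a column basis, each of weight at most $s(M_S)/t$.
\end{lemma}

\begin{proof}
Choose $S\subseteq[n]$ to maximize $|S|-t\cdot\rk(M_S)$. Comparing $S$ with $[n]$ gives
$|S|\ge n-t\cdot\rk(M)\ge n/2$. Comparing $S$ with $S\setminus H$ gives
\begin{equation}\label{eq_robust}
\rk(M_S)-\rk(M_{S\setminus H})\le|H|/t\qquad\text{for every }H\subseteq S \; .
\end{equation}

Scan the rows of $M_S$ from lightest to heaviest, and keep each row that is not spanned by the earlier ones.
This produces a row basis $I$. For an integer $w\ge0$, let $H_w\subseteq S$ index the rows of weight greater than $w$.
The rows outside $H_w$ are scanned first, so their rank is $|I\setminus H_w|$. They contain the submatrix
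$M[S\setminus H_w,S\setminus H_w]$, so $|I\setminus H_w|\ge\rk(M_{S\setminus H_w})$. By~\eqref{eq_robust},
$|I\cap H_w|\le|H_w|/t$. A row of weight $d$ belongs to exactly $d$ of the sets $H_w$, so the weight of $I$ is
\[
\sum_{w\ge0}|I\cap H_w|\le\frac1t\sum_{w\ge0}|H_w|=\frac{s(M_S)}{t} \; .
\]
The same argument applies to the columns, with the same $S$.
\end{proof}

The lower bound now follows from a union bound over the weight of the bases.

\begin{theorem}\label{thm_main}
Let $k_0=\dfrac{n\log(1/p)}{10\log(nq/p)}$. For every real $k$ with $0<k\le k_0$,
\[
\Pr\left[\,\mrk(\cG_{n,p})\le k\,\right]\le p^{\,n^2/(20k)} \; .
\]
In particular, $\mrk(\cG_{n,p})>k_0$ with probability at least $1-(p/(nq))^{n/2}$.
\end{theorem}

\begin{proof}
Put $t=n/(2k)$, and suppose that a matrix $M$ of rank at most $k$ represents $\cG_{n,p}$. Take $S$ from
Lemma~\ref{lem_sub}, and put $A=M_S$ and $b=\lfloor s(A)/t\rfloor$. Then $A\in\cM_b$. Since $A$ has exactly $|S|$ nonzero
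diagonal entries, Lemma~\ref{lem_count} gives $b\ge|S|\ge n/2$. Hence $A$ has $s(A)-|S|\ge(t-1)b$ nonzero entries
off the diagonal, and all of them lie on arcs.

For a fixed matrix with that many such entries, this happens with probability at most $p^{(t-1)b}$. Therefore
\begin{equation}\label{eq_union}
\Pr\left[\,\mrk(\cG_{n,p})\le k\,\right]\le\sum_{b\ge n/2}|\cM_b|\cdot p^{(t-1)b}
\le\sum_{b\ge n/2}\left(n^4q^2p^{t-1}\right)^b \; .
\end{equation}
The assumption $k\le k_0$ says that $nq/p\le p^{-t/5}$. As $q\ge2$, we get
$n^4q^2p^{t-1}\le\frac14(nq/p)^4p^t\le\frac14p^{t/5}$. So the last sum is at most
$p^{tn/10}\sum_{b\ge1}4^{-b}\le p^{n^2/(20k)}$.
\end{proof}

Since $k_0\le n/10$, we have $(p/(nq))^{n/2}\le2^{-n/2}\le e^{-k_0^2/n}$. Thus Theorem~\ref{thm_main}
implies~\eqref{eq_grw} for all $n$, $p$, and $q$.

\begin{corollary}\label{cor_const}
If $0<p<1$ is fixed and $q\le n^{O(1)}$, then
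\[
\Pr\left[\,\mrk(\cG_{n,p})\ge\Omega(n/\log n)\,\right]\ge1-e^{-\Omega(n\log n)} \; .
\]
\end{corollary}

\subsection{Tightness of Theorem~\ref{thm_main}}\label{sec_tight}

Call a set of vertices a \emph{clique} if any two of them are joined in both directions. If $G$ can be partitioned into $m$
cliques, then $\mrk(G)\le m$ over every field: take $M_{i,j}=1$ when $i$ and $j$ lie in the same clique, and $M_{i,j}=0$ otherwise.

This shows first that the exponent in Theorem~\ref{thm_main} has the right order. For an integer $1\le k\le n$, fix a
partition of $[n]$ into $k$ parts of size at most $\lceil n/k\rceil$. Making all the parts cliques requires at most
$n(\lceil n/k\rceil-1)\le n^2/k$ specified arcs. Hence, for all integers $1\le k\le k_0$,
\[
p^{\,n^2/k}\le\Pr\left[\,\mrk(\cG_{n,p})\le k\,\right]\le p^{\,n^2/(20k)} \; .
\]

The threshold $k_0$ also has the right order, when $q\le n^{O(1)}$ and $p$ is bounded away from $1$. In~\cite{GRW16}
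this is deduced from known estimates for the chromatic number. To keep the paper self-contained, we use the standard
greedy coloring argument, which goes back to Grimmett and McDiarmid~\cite{GM75}.

\begin{theorem}\label{thm_tight}
If $p$ is bounded away from $1$, then over every field,
\[
\Pr\left[\,\mrk(\cG_{n,p})\le O\left(\frac{n\log(1/p)}{\log(n/p)}\right)\right]\ge1-e^{-\Omega(n)} \; .
\]
\end{theorem}

\begin{proof}
If $p\le1/n$, the trivial bound $n$ suffices. Otherwise $\log(n/p)\le2\log n$, and it is enough to find a partition
into at most $2m$ cliques, where $m=\lceil16n\log(1/p)/\log n\rceil=\Omega(n/\log n)$.

Reveal the vertices one at a time, together with their arcs to and from earlier vertices. Add each vertex to the first
existing clique that it extends, and open a new clique if there is none. Suppose that there are already at least $m$ cliques.
At least $m/2$ of them have size at most $2n/m$, and the next vertex extends each of these independently with
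probability at least $p^{4n/m}\ge n^{-1/4}$. So, whatever the history, it opens a new clique with probability at most
$\exp(-mn^{-1/4}/2)$. To end with more than $2m$ cliques, this must happen for some set of $m$ vertices. That has probability at most
$2^n\exp(-m^2n^{-1/4}/2)\le e^{-\Omega(n)}$ for large $n$.
\end{proof}

Corollary~\ref{cor_const} and Theorem~\ref{thm_tight} together prove Theorem~\ref{thm_informal}.

\subsection{Arbitrary fields}\label{sec_fields}

The size of the field was used only to bound $|\cM_b|$. Moreover, the event in the union bound depends only on the
\emph{support} of $A$, that is, on the positions of its nonzero entries. Following Alon et al.~\cite{ABGMM20}, we can therefore count
supports instead of matrices, by means of the following result. It is not used elsewhere in the paper.

\begin{lemma}[R\'onyai, Babai, and Ganapathy~\cite{RBG01}]\label{lem_rbg}
Let $f_1,\ldots,f_m$ be polynomials of degree at most $d$ in $N$ variables over a field $\F$. As $x$ ranges over $\F^N$,
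the set $\{i:f_i(x)\ne0\}$ takes at most $\binom{md+N}{N}\le(md+1)^N$ values.
\end{lemma}

\begin{theorem}\label{thm_fields}
For $n\ge2$, Theorem~\ref{thm_main} holds over every field, finite or infinite, with $q$ replaced by $3n^3$.
\end{theorem}

\begin{proof}
It suffices to show that the matrices $A\in\cM_b$ have at most $(3n^5)^{2b}$ supports, and to use this number for $|\cM_b|$
in~\eqref{eq_union}. We use the notation from the proof of Lemma~\ref{lem_count}. The positions of the nonzero entries of $R$ and of
$C$ can be chosen in at most $(n^2+1)^{2b}$ ways, and they determine $I$ and $J$. Fix these positions, and regard the
entries in them as $N\le2b$ variables. By~\eqref{eq_cross}, $A$ has the same support as
$C\cdot\operatorname{adj}(A[I,J])\cdot R$, whose $n^2$ entries are fixed polynomials of degree at most $n+1$ in these
variables. Lemma~\ref{lem_rbg} leaves at most $(n^3+n^2+1)^{2b}$ supports, and $(n^2+1)(n^3+n^2+1)\le3n^5$.
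\end{proof}

This recovers the bound $\Omega(n\log(1/p)/\log(n/p))$ of~\cite{ABGMM20}, again with a failure probability whose exponent has optimal order.

\end{document}
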